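\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hR}{\widehat R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

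\begin{document}

\title{Exact Landau levels for light: flat Chern bands\\ and one-way edge states in planar photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Maxwell's equations in lossless, non-dispersive media whose constitutive tensors depend on two coordinates, and show that such media reproduce the one-particle theory of the quantum Hall effect exactly. We prove the following.
a) Every planar magnetic Schr\"odinger equation with smooth bounded field and potential, at any energy, is equivalent to Maxwell's equations at a prescribed frequency in a smooth, bounded, positive medium.
b) For a uniform field and high Landau levels, the medium can be taken purely magneto-optic and arbitrarily close to vacuum.
c) Hence there are smooth photonic crystals with an isolated, \emph{exactly flat} band of Chern number $\pm1$. In particular, the spectrum of a smooth periodic planar Maxwell operator need not be absolutely continuous.
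d) For every $\nu\ge1$ there are two such crystals which, joined by a smooth domain wall in any direction, rational or not, carry exactly $\nu$ edge states at the design frequency, all travelling the same way.
e) For a single polarization, flat bands occur in gyrotropic honeycomb media with H\"older continuous coefficients, through a failure of unique continuation in the plane.
\end{abstract}

\section{Introduction and Summary of Results}

\subsection{Introduction}

Haldane and Raghu \cite{HR} predicted that a photonic crystal with broken time-reversal symmetry can imitate the quantum Hall effect. Lee-Thorp, Weinstein and Zhu \cite{LWZ} developed the mathematical theory of this mechanism for the operator $\cL^A=-\nabla\cdot A\nabla$ of transverse electric (TE) waves. A weak perturbation opens a gap at a Dirac point, and a slowly varying domain wall creates edge states in the gap. That theory is perturbative, concerns rational edges, and requires a spectral no-fold condition. It gives an analogue of the Hall edge channels. It gives no analogue of the object on which the electronic effect rests, the Landau level, which is an exactly flat band with non-zero Chern number.

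In this article we ask how literally the analogy can be taken. A \emph{medium} is a Hermitian, uniformly positive $6\times6$ matrix function
\begin{equation}\label{medium}
\hR(x)=\begin{pmatrix}\hat\epsilon&\hat\xi\\ \hat\xi^*&\hat\mu\end{pmatrix},\qquad x=(x_1,x_2)\in\R^2,
\end{equation}
which is smooth and has bounded derivatives of all orders. This is the general lossless constitutive law of \cite[Appendix A]{LWZ}. A periodic medium is a \emph{crystal}, and a medium with $\hat\xi=0$ is called \emph{magneto-optic}. Fields independent of $x_3$ with time dependence $e^{-i\omega t}$ satisfy
\begin{equation}\label{maxwell}
\cM\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}\equiv
\hR^{-1}\begin{pmatrix}i\nabla\times\mathbf H\\ -i\nabla\times\mathbf E\end{pmatrix}
=\omega\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}.
\end{equation}

There is a natural objection to Landau levels for \eqref{maxwell}. A medium acts on each polarization through a \emph{bounded} effective vector potential, whereas the vector potential of a uniform field grows linearly. Indeed, when $\hat\xi=0$ and the two polarizations decouple, a smooth crystal has no flat band at all \cite{Mo1,BS}.

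We get around this by using both polarizations. A particle in a field $B$, together with a second particle in the field $-B$, can be described in an $SU(2)$ gauge in which the vector potential is bounded. We realize this pair of particles by a medium, and place the second one in a spectral gap. The first is then all that propagates.

\subsection{Main results}

\begin{enumerate}
\item[(a)] \emph{Exact realization} (Theorem \ref{thm:universal}). Let $\cH=-(\nabla-i\ba)^2+V$, where $\operatorname{curl}\ba$ and $V$ are arbitrary real functions, bounded with all derivatives. Let $\omega>0$. There is a medium in which the polynomially bounded solutions of \eqref{maxwell} correspond bijectively to those of $\cH u=0$. The correspondence is pointwise, and
\[
|E_3|^2+|H_3|^2=|u|^2,\qquad \text{Poynting vector}=\frac1{2\omega}\Im\big(\bar u(\nabla-i\ba)u\big).
\]
Periodic data with an integer number of flux quanta per cell give a crystal.

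\item[(b)] \emph{Magneto-optic media near vacuum} (Theorem \ref{thm:weak}). For a uniform field, any bounded smooth potential and high energy, one can take $\hat\xi=0$, with $\hat\epsilon$ and $\hat\mu$ uniformly as close to $I$ as desired.

\item[(c)] \emph{Flat Chern bands} (Theorem \ref{thm:flat}). On every lattice, every Landau level, including the lowest, occurs as a simple, exactly flat band of a smooth crystal. The band has Chern number $\pm1$ and is separated by gaps from the rest of the spectrum. The high levels occur in magneto-optic crystals arbitrarily close to vacuum.

\item[(d)] \emph{One-way edge states} (Theorem \ref{thm:edge}). For each $\nu\geq1$, two magneto-optic crystals close to vacuum can be joined along any line so that, at a frequency in their common gap, there are exactly $\nu$ edge states. All of them carry energy in the same direction. The wall need not be slowly varying, and no arithmetic or no-fold condition appears.

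\item[(e)] \emph{One polarization} (Theorem \ref{thm:scalar}). There is a Hermitian $A\in C^{1/6}$, with the honeycomb symmetries of \cite{LWZ}, for which $\cL^A$ has a compactly supported eigenfunction.
\end{enumerate}

These results have three limitations. The media are designed, so (d) is not a statement about the particular domain walls of \cite{LWZ}. The equivalence in (a) and (b) is exact at one frequency; this suffices for (c), since a flat band has only one. Finally, (b) uses gyrotropy in both $\hat\epsilon$ and $\hat\mu$. We do not know whether a flat Chern band exists with $\hat\mu=I$.

\subsection{Relation to earlier work}

Edge states bifurcating from Dirac points are constructed in \cite{FLW,LWZ,DW}. Approximate edge states along irrational edges are obtained in \cite{AW}. For the bulk-interface correspondence see \cite{Dr,FS}. Photonic Landau levels have been derived for strained crystals within an effective Dirac approximation \cite{GRW}, and have been observed \cite{Ba}. We know of no earlier example of an exactly flat Chern band for Maxwell's equations.

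Absolute continuity is the expected behavior of smooth periodic operators; see \cite{K1,K2}. It is known for scalar planar operators \cite{Mo1,BS} and for smooth isotropic Maxwell operators \cite{Mo2}. Earlier counterexamples for second order scalar and Maxwell equations use H\"older coefficients in three or more dimensions, and rest on compactly supported solutions \cite{Fi,De}. The flat bands in (c) are of a different kind.

Several of our ingredients are borrowed. That anisotropic media act on in-plane waves through abelian and non-abelian gauge potentials is the idea of gauge field optics \cite{LL,Ch}. That a periodic spin texture produces a net magnetic flux underlies optical flux lattices \cite{Co}, where it is used in an adiabatic approximation. Exactly flat Chern bands of a periodic matrix operator occur in the chiral model of twisted bilayer graphene \cite{TKV,BEWZ}. The edge states of the Landau Hamiltonian go back to Halperin \cite{Ha}. What is new in (a)--(d) is an exact reduction which is compatible with the positivity of $\hR$, eliminates the second component, and in (b) requires no bi-anisotropy. The proof of (e) follows the scheme of exchanging modes of Pli\'s \cite{Pl} and Miller \cite{Mi}, as used in \cite{Fi}.

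\subsection{Outline}

Section \ref{sec:prelim} reduces \eqref{maxwell} to a $2\times2$ system and recalls facts about magnetic operators. Sections \ref{sec:universal} and \ref{sec:weak} construct the media. Sections \ref{sec:flat} and \ref{sec:edge} treat flat bands and edge states. Section \ref{sec:scalar}, on TE waves, is independent of the others.

\subsection{Notation and conventions}

\begin{enumerate}
\item $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $\nabla^\perp=J\nabla$, and $\sigma_3=\diag(1,-1)$.
\item Inner products are conjugate linear in the first argument.
\item $C_b^\infty$ is the space of smooth functions on $\R^2$ with all derivatives bounded.
\item $\Lambda=\Z\bv_1\oplus\Z\bv_2$ is any lattice, $\Omega$ is a period cell, and $\Lambda^*$ is the dual lattice.
\item $\nabla_\ba=\nabla-i\ba$, and $\bj(u)=\Im(\bar u\nabla_\ba u)$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

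\subsection{Reduction of Maxwell's equations}

Introduce the unitary change of unknowns
\[
\Psi=(E_3,H_3),\qquad F=(iJ\mathbf H_\perp,\,-iJ\mathbf E_\perp).
\]
Thus $\Psi\in\C^2$, and $F$ has a spatial index and a \emph{polarization index}, like $\nabla\Psi$. For a field $\mathbf X$ independent of $x_3$ we have $(\nabla\times \mathbf X)_\perp=-J\nabla X_3$ and $(\nabla\times \mathbf X)_3=-\dv(J\mathbf X_\perp)$. So \eqref{maxwell} becomes
\begin{equation}\label{first}
\nabla\Psi=\omega(\mathsf PF+\mathsf Q\Psi),\qquad -\dv F=\omega(\mathsf Q^*F+\mathsf Z\Psi),
\end{equation}
where $\mathsf P,\mathsf Q,\mathsf Z$ are the blocks of $\hR$ in the new variables. The operator $\cM$ is self-adjoint in $L^2(\R^2;\C^6)$ with weight $\hR$, on the domain $\{\Psi\in H^1,\ F\in L^2,\ \dv F\in L^2\}$. Fix $\omega>0$ and put
\begin{equation}\label{ATW}
\sA=\mathsf P^{-1},\qquad T=-\omega\sA\mathsf Q,\qquad W=\omega^2(\mathsf Z-\mathsf Q^*\sA\mathsf Q).
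\end{equation}
Here $T=(T_1,T_2)$ is a pair of $2\times2$ matrices. Define
\begin{equation}\label{L}
\cL_\omega\Psi=\cL[\sA,T,W]\Psi\equiv-\dv(\sA\nabla\Psi+T\Psi)+T^*\nabla\Psi-W\Psi .
\end{equation}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item $(F,\Psi)$ solves \eqref{first} if and only if $\cL_\omega\Psi=0$ and $\omega F=\sA\nabla\Psi+T\Psi$. The in-plane part $\mathbf s$ of the Poynting vector $\frac12\Re(\overline{\mathbf E}\times\mathbf H)$ is then given by
\begin{equation}\label{poynting}
2\omega\,\mathbf s=\Im\ip{\Psi,\sA\nabla\Psi+T\Psi}.
\end{equation}
\item $\omega\notin\operatorname{spec}\cM$ if and only if $\cL_\omega:H^1\to H^{-1}$ is bijective.
\item Every triple $(\sA,T,W)$ in $C_b^\infty$, with $\sA$ and $W$ Hermitian and uniformly positive, comes from a medium. It has $\hat\xi=0$ if $\sA$ and $W$ are diagonal, and $T_1,T_2$ are off-diagonal, in the polarization index. It is close to $I$ if $\sA-I$, $T/\omega$ and $W/\omega^2-I$ are small.
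\end{enumerate}
\end{lemma}

\begin{proof}
Add a source $(f,g)\in L^2$ to the right side of \eqref{first} and eliminate $F$. This gives
\[
\omega F=\sA(\nabla\Psi-f)+T\Psi,\qquad \cL_\omega\Psi=\omega g-\dv(\sA f)+T^*f .
\]
The last expression ranges over all of $H^{-1}$. This proves part 2 and the equivalence in part 1. A direct computation gives $2\mathbf s=\Im\ip{\Psi,F}$, and hence \eqref{poynting}.

For part 3 take $\mathsf P=\sA^{-1}$, $\mathsf Q=-\mathsf PT/\omega$ and $\mathsf Z=(W+T^*\mathsf PT)/\omega^2$. The matrix $\hR$ is uniformly positive, because $\mathsf P$ and its Schur complement $W/\omega^2$ are. The electric variables are the first component of $\Psi$ and the second of $F$. Under the stated condition, $\hR$ does not couple them to the magnetic ones.
\end{proof}

If $S=(S_1,S_2)$ is a pair of Hermitian matrix functions, then
\begin{equation}\label{null}
\cL[\sA,T+S,W-\dv S]=\cL[\sA,T,W],
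\end{equation}
and replacing $T$ by $T+S$ does not change \eqref{poynting}. This freedom will be used twice.

\subsection{Magnetic Schr\"odinger operators}

Let $\cH=-\nabla_\ba^2+V$, with $\ba$ real and smooth, and with $B=\operatorname{curl}\ba$ and $V$ real and in $C_b^\infty$. We recall Sch'nol's principle:
\begin{equation}\label{schnol}
\text{if $\cH$ is invertible on $L^2$, then $\cH u=0$ has no non-zero polynomially bounded solution.}
\end{equation}
Indeed, conjugation by $(1+|\eta x|^2)^{-p}$ changes $\cH$ by $O(\eta)$ as a map from its form domain to the dual, so invertibility persists for small $\eta$.

If $B$ is $\Lambda$-periodic and $\int_\Omega B\in2\pi\Z$, there are two commuting \emph{magnetic translations} $\tau_ju=e^{i\phi_j}u(\cdot+\bv_j)$, $j=1,2$, which commute with $\nabla_\ba$.

For the uniform field we use the following normalization. Rotate so that $\bv_1=(\ell,0)$ and $\bv_2=(\ell',d)$ with $\ell,d>0$. Set
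\begin{equation}\label{landau}
B=\frac{2\pi}{\ell d},\qquad \ba=(-Bx_2,0),\qquad \tau_1u=u(\cdot+\bv_1),\qquad \tau_2u=e^{iBdx_1}u(\cdot+\bv_2).
\end{equation}
The Landau Hamiltonian $\cH_B=-\nabla_\ba^2$ has spectrum $\{(2N+1)B:N\ge0\}$. Let $h_N$ be the $N$-th eigenfunction of $-\partial_t^2+B^2t^2$, and let $\kappa\in\R^2$. Expansion in a Fourier series in $x_1$ shows that the solutions of $\cH_Bu=(2N+1)Bu$ with $\tau_ju=e^{i\kappa_j}u$ are the multiples of
\begin{equation}\label{bloch}
u_{N,\kappa}=\sum_{j\in\Z}e^{-ij\kappa_2}\,\tau_2^j\Big[e^{i\kappa_1x_1/\ell}\,h_N\big(x_2+\tfrac{\kappa_1}{B\ell}\big)\Big].
\end{equation}
This function is $2\pi$-periodic in $\kappa_2$, and
\begin{equation}\label{clutch}
u_{N,\kappa+(2\pi,0)}=e^{i(\kappa_2-\kappa_1\ell'/\ell)}u_{N,\kappa}.
\end{equation}
The factor in \eqref{clutch} winds once in $\kappa_2$. Hence the functions \eqref{bloch} span a line bundle over the Brillouin torus with Chern number $\pm1$, the sign depending on orientation.

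\section{Realization of magnetic operators by media}\label{sec:universal}

\subsection{Frames}

A \emph{frame} for $\ba$ is a pair of smooth functions $(\alpha,\beta)$ such that $|\alpha|^2+|\beta|^2=1$ and all iterated $\nabla_\ba$-derivatives of $\alpha$ and $\beta$ are bounded. Put
\[
G_0=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}\in SU(2),\qquad \mathcal D=\nabla_\ba\oplus\nabla_{-\ba}.
\]
Then $G_0^*\mathcal DG_0=\nabla+i\Gamma$, where $\Gamma=(\Gamma_1,\Gamma_2)$ is a pair of traceless Hermitian matrices. We write $\Gamma^{11}$ for the vector field of their upper left entries. We have
\begin{equation}\label{Gamma}
\Gamma^{11}=\bj(\alpha)-\bj(\beta),\qquad
\Pi\equiv G_0^*\begin{pmatrix}1&0\\0&0\end{pmatrix}G_0=\begin{pmatrix}|\alpha|^2&\bar\alpha\beta\\ \alpha\bar\beta&|\beta|^2\end{pmatrix}.
\end{equation}
Both $\Gamma$ and $\Pi$ lie in $C_b^\infty$, however fast $\ba$ grows. They are periodic if $\alpha$ and $\beta$ are invariant under $\tau_1$ and $\tau_2$.

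\begin{definition}\label{def:realize}
A medium \emph{realizes} $\cH=-\nabla_\ba^2+V$ at frequency $\omega$ if
\begin{equation}\label{realize}
\cL_\omega=G^*(\cH\oplus\cH')G,\qquad G=\diag(1,\rho)\,G_0,\qquad \cH'=-\nabla_{-\ba}^2+V',
\end{equation}
where $G_0$ comes from a frame, $\rho\ge1$ and $V'$ are real functions in $C_b^\infty$, and $\cH'$ is invertible on $L^2$. The realization is \emph{periodic} if $\hR,V,V',\rho$ are $\Lambda$-periodic and $\alpha,\beta$ are invariant under $\tau_1,\tau_2$.
\end{definition}

\begin{proposition}\label{prop:dictionary}
Suppose that a medium realizes $\cH$ at frequency $\omega$.
\begin{enumerate}
\item $\omega\in\operatorname{spec}\cM$ if and only if $0\in\operatorname{spec}\cH$.
\item The formula
\begin{equation}\label{dictionary}
(E_3,H_3)=(\bar\alpha u,\ \bar\beta u)
\end{equation}
is a bijection between the polynomially bounded solutions of $\cH u=0$ and those of \eqref{maxwell}. It satisfies $|E_3|^2+|H_3|^2=|u|^2$, and preserves boundedness and square integrability.
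\item For a periodic realization, $\Psi(\cdot+\bv_j)=e^{i\kappa_j}\Psi$ if and only if $\tau_ju=e^{i\kappa_j}u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by $G$ maps $H^1$ isomorphically onto the form domain of $\cH\oplus\cH'$. So part 1 follows from Lemma \ref{lem:reduce}. Write $G\Psi=(u,u')$. Then $\cL_\omega\Psi=0$ means $\cH u=0$ and $\cH'u'=0$, and $u'=0$ by \eqref{schnol}. This gives \eqref{dictionary}. Interior elliptic estimates transfer bounds from $\Psi$ to $F$. Part 3 follows from $(\bar\alpha u)(\cdot+\bv_j)=\overline{\tau_j\alpha}\,\tau_ju$ and the same identity for $\beta$.
\end{proof}

\subsection{Every magnetic operator is realized}

\begin{theorem}\label{thm:universal}
Let $B=\operatorname{curl}\ba$ and $V$ be real functions in $C_b^\infty$, and let $\omega>0$. There is a medium which realizes $\cH=-\nabla_\ba^2+V$ at frequency $\omega$, and in which the solutions \eqref{dictionary} satisfy $2\omega\mathbf s=\bj(u)$. If $B$ and $V$ are $\Lambda$-periodic and $\int_\Omega B\in2\pi\Z$, the realization can be taken periodic.
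\end{theorem}

The proof uses two lemmas. In the non-periodic case $\Lambda$ is any fixed lattice. Write $x=y_1\bv_1+y_2\bv_2$, and let $\mathcal P=\Lambda\cup(\Lambda+\frac12\bv_2)$.

\begin{lemma}\label{lem:frame}
There is a frame with $\beta=0$ near the lines $y_2\in\Z$ and $\alpha=0$ near the lines $y_2\in\Z+\frac12$. In the periodic case it can be taken invariant under $\tau_1,\tau_2$.
\end{lemma}

\begin{proof}
For $j\in\frac12\Z$, let $e_j$ be a unimodular function on the strip $|y_2-j|<\frac12$ which is $\nabla_\ba$-parallel along the line $y_2=j$ and along all lines $y_1=\text{const}$. The one-form $\bar e_j\nabla_\ba e_j$ has no $dy_2$ component. Its $dy_1$ component is a constant multiple of $\int_j^{y_2}B\,dy_2$. It is therefore bounded with all derivatives, uniformly in $j$.

Take a smooth $1$-periodic function $\Theta(y_2)$ equal to $0$ near $\Z$ and to $\pi/2$ near $\Z+\frac12$. On the $j$-th strip put $\alpha=e_j\cos\Theta$ if $j\in\Z$, and $\beta=e_j\sin\Theta$ if $j\in\Z+\frac12$. This defines a frame.

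In the periodic case $\tau_1e_0$ is parallel along the same lines as $e_0$, so $\tau_1e_0=e^{i\theta}e_0$ for a constant $\theta$. Replace $e_0$ by $e^{-i\theta y_1}e_0$, and treat $e_{1/2}$ likewise. Define the other $e_j$ as the translates of these two by powers of $\tau_2$.
\end{proof}

Fix a real $U\in C_c^\infty(\R^2)$ such that $h=-\Delta+1+U$ has a negative eigenvalue and $0\notin\operatorname{spec}h$. A large negative multiple of a bump function will do, if a discrete set of multiples is avoided.

\begin{lemma}\label{lem:wells}
Let $V'(x)=K^2\big(1+\sum_{p\in\mathcal P}U(K(x-p))\big)$. For large $K$, the operator $\cH'=-\nabla_{-\ba}^2+V'$ is invertible.
\end{lemma}

\begin{proof}
Take a partition $\sum\chi_i^2=1$, independent of $K$ and with uniformly bounded derivatives. Choose its supports so small that each meets at most one well when $K$ is large. On each support choose a gauge in which $\ba$ and $\nabla\ba$ are uniformly bounded. There $\cH'$ differs, by a first order operator with bounded coefficients, from $-\Delta+K^2$ or from a rescaled copy of $K^2h$. Summing over $i$, we find for $u\in C_c^\infty$
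\[
cK^2\|u\|\le\|\cH'u\|+C\|\nabla_{-\ba}u\|+C\|u\|.
\]
Also $\|\nabla_{-\ba}u\|^2\le\|u\|\,\|\cH'u\|+CK^2\|u\|^2$. Hence $\|\cH'u\|\ge c'K^2\|u\|$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Choose a real $\varphi\in C_c^\infty$ with $\ip{\varphi,h\varphi}=-1$. With the frame of Lemma \ref{lem:frame} and the potential of Lemma \ref{lem:wells}, define $G$ by \eqref{realize}, where
\[
\rho(x)=1+M\sum_{p\in\mathcal P}\varphi(K(x-p)).
\]
We may take $\varphi\ge0$, by cutting off the ground state of $h$. The constants $K$ and $M$ will be large. Let $\mathcal DG$ denote the matrix obtained by applying $\mathcal D$ to the columns of $G$. Expanding $|\mathcal D(G\Psi)|^2$ gives
\[
G^*(\cH\oplus\cH')G=\cL[G^*G,\ G^*\mathcal DG,\ W],
\]
where for $c\in\C^2$
\[
-\ip{c,Wc}=|\nabla_\ba w_1|^2+V|w_1|^2+|\nabla_{-\ba}(\rho w_2)|^2+V'\rho^2|w_2|^2,\qquad (w_1,w_2)=G_0c .
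\]
All coefficients lie in $C_b^\infty$, and $G^*G\ge I$. The difficulty is that $W$ need not be positive. We show that it is positive on average, and then use \eqref{null}.

Take $0\le\chi\in C_c^\infty$ with $\sum_{\lambda\in\Lambda}\chi(\cdot-\lambda)=1$ and with $\chi=1$ near $0$ and near $\frac12\bv_2$. Put $\chi_\lambda=\chi(\cdot-\lambda)$. Then $\chi_\lambda$ vanishes near all points of $\mathcal P$ other than $\lambda$ and $\lambda+\frac12\bv_2$.

Near $\lambda$ we have $w_2=\bar\alpha c_2$ with $|\alpha|=1$. Near $\lambda+\frac12\bv_2$ we have $w_2=-\bar\beta c_1$ with $|\beta|=1$. By rescaling, the terms of order $M^2$ in $-\int\chi_\lambda\ip{c,Wc}$ add up to
\[
M^2\big(\ip{\varphi,h\varphi}+O(K^{-1})\big)\big(|c_1|^2+|c_2|^2\big).
\]
Fix $K$ large. The other terms are $O(M+1)|c|^2$, uniformly in $\lambda$. So for large $M$,
\[
W_\lambda\equiv|\Omega|^{-1}\int\chi_\lambda W\ \ge\ I\qquad\text{for all }\lambda\in\Lambda .
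\]
Each $\chi_\lambda(W-W_\lambda)$ has integral zero, since $\int\chi_\lambda=|\Omega|$. It is therefore the divergence of a pair $S_\lambda$ of Hermitian matrix functions supported in a fixed neighborhood of $\lambda$. We obtain the $S_\lambda$ from one linear solution operator and its translates, so their derivatives are bounded uniformly in $\lambda$. With $S=\sum S_\lambda$,
\[
W-\dv S=\sum_\lambda\chi_\lambda W_\lambda\ge I .
\]
By Lemma \ref{lem:reduce} and \eqref{null}, the triple $(G^*G,\ G^*\mathcal DG+S,\ W-\dv S)$ defines a medium satisfying \eqref{realize}. By \eqref{poynting}, $2\omega\mathbf s=\Im\ip{G\Psi,\mathcal D(G\Psi)}=\bj(u)$. In the periodic case every step respects lattice translations.
\end{proof}

\section{Magneto-optic media close to vacuum}\label{sec:weak}

The media of Theorem \ref{thm:universal} are bi-anisotropic and may have high contrast. We now remove both features for the uniform field \eqref{landau}.

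\begin{theorem}\label{thm:weak}
Let $\delta>0$ and $C_0>0$. There is $\omega_0$ such that the following holds for $\omega\ge\omega_0$, with $N=\lfloor\omega^2/2B\rfloor$. For every real $v\in C_b^\infty$ with $\|v\|_{C^2}\le C_0$, the operator
\[
\cH=\cH_B+v-2NB
\]
is realized at frequency $\omega$ by a medium $\hR_v$ with these properties:
\begin{enumerate}
\item $\hat\xi=0$ and $\sup|\hR_v-I|\le\delta$.
\item $\hR_v(x)$ depends only on $x$ modulo $\Lambda$ and on the derivatives of $v$ at $x$ of order at most two. The realization is periodic if $v$ is.
\item The solutions \eqref{dictionary} satisfy $2\omega\mathbf s=\bj(u)+\nabla^\perp(m|u|^2)$ for a smooth periodic function $m$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:reduce}, we must remove the diagonal part of the connection $\Gamma$ and the off-diagonal part of the potential. The first will be absorbed into the gyrotropy of $\sA$, and the second into a divergence. For this we need a special frame.

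\begin{proposition}\label{prop:frame}
Let $\eta>0$ and let $n\ge2$ be an integer. There are a frame invariant under $\tau_1,\tau_2$ and smooth real $d$-periodic functions $b(x_2)$, $\varkappa(x_2)$ such that
\begin{equation}\label{goodframe}
\Gamma^{11}=\nabla^\perp b,\qquad |b|\le\eta,\qquad \partial_1(\bar\alpha\beta)=i\varkappa\,\bar\alpha\beta,\qquad \varkappa\ge(n-1)Bd .
\end{equation}
\end{proposition}

We prove Proposition \ref{prop:frame} after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Choose $n$ so that $C_0\big((n-1)Bd\big)^{-2}\le B/2$. Take $\eta<\frac14$, small in terms of $\delta$, and the frame of Proposition \ref{prop:frame}. Put
\[
v'=-\varkappa^{-2}\partial_1^2v,\qquad \cH'=-\nabla_{-\ba}^2+v'-2NB,\qquad \rho=1 .
\]
The number $2NB$ is at distance $B$ from the spectrum of $-\nabla_{-\ba}^2$, and $|v'|\le B/2$. So $\cH'$ is invertible. We have
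\[
G_0^*(\cH\oplus\cH')G_0=-(\nabla+i\Gamma)^2+\cV,\qquad \cV=(v'-2NB)I+(v-v')\Pi .
\]
Since $\Gamma_1,\Gamma_2$ are traceless and Hermitian, $\Gamma^2\equiv\Gamma_1^2+\Gamma_2^2$ is a scalar matrix. Split $\Gamma=(\nabla^\perp b)\sigma_3+\Gamma^{\rm off}$ and $\cV=\cV^{\rm diag}+\cV^{\rm off}$ into diagonal and off-diagonal parts.

The diagonal part of $\Gamma$ contributes the first order terms $\mp2i\nabla^\perp b\cdot\nabla$ to the two components. Now
\[
-\dv\big((I\mp2ibJ)\nabla f\big)=-\Delta f\mp2i\nabla^\perp b\cdot\nabla f .
\]
So these terms are produced by the Hermitian, uniformly positive matrix
\[
\sA=(I-2ibJ)\oplus(I+2ibJ).
\]

The upper right entry of $\cV$ is $(v+\varkappa^{-2}\partial_1^2v)\bar\alpha\beta$. By \eqref{goodframe} it equals $\partial_1\gamma$, where
\[
\gamma=\Big(\frac{v}{i\varkappa}+\frac{\partial_1v}{\varkappa^2}\Big)\bar\alpha\beta .
\]
Let $S_1=-\begin{pmatrix}0&\gamma\\ \bar\gamma&0\end{pmatrix}$ and $S_2=0$, so that $\dv S=-\cV^{\rm off}$. By \eqref{null},
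\[
G_0^*(\cH\oplus\cH')G_0=\cL[\sA,\ i\Gamma^{\rm off},\ -\cV-\Gamma^2]=\cL[\sA,T,W],
\]
with
\[
T=i\Gamma^{\rm off}+S,\qquad W=-\cV^{\rm diag}-\Gamma^2 .
\]
Here $\sA$ and $W$ are diagonal and $T$ is off-diagonal. As $\omega\to\infty$ we have $T=O(1)$ and $W=\omega^2I+O(1)$, uniformly in $x$ and $v$. Lemma \ref{lem:reduce} gives a medium with $\hat\xi=0$ and $|\hR-I|\le C\eta+O(\omega^{-1})$. This proves part 1, and part 2 is visible in the formulas.

For part 3, note that $\bj(u)=\Im\ip{\Psi,\nabla\Psi+i\Gamma\Psi}$. Comparison with \eqref{poynting} gives
\[
2\omega\mathbf s=\bj(u)-\nabla^\perp\big(b(|E_3|^2-|H_3|^2)\big).
\]
So $m=b(|\beta|^2-|\alpha|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
Let $\Theta(x_2)$ be smooth and $d$-periodic, equal to $0$ near $d\Z$ and to $\pi/2$ near $\frac d2+d\Z$. Set
\[
\alpha=\sum_{j\in\Z}\tau_2^j\Big[\mathbf 1_{\{|x_2|<d/2\}}\,e^{iBdx_1}\cos\Theta\Big],\qquad
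\beta=\sum_{j\in\Z}\tau_2^j\Big[\mathbf 1_{\{0<x_2<d\}}\,e^{inBdx_1}\sin\Theta\Big].
\]
This is a frame. It is invariant under $\tau_2$, and under $\tau_1$ because $Bd\ell=2\pi$. On $0<x_2<d$ we have $(\partial_1+iBx_2)\alpha=ip\alpha$ and $(\partial_1+iBx_2)\beta=ip'\beta$, where
\[
p=\begin{cases}Bd+Bx_2,&0<x_2<d/2,\\ Bx_2,&d/2<x_2<d,\end{cases}\qquad p'=nBd+Bx_2 .
\]
Hence $\partial_1(\bar\alpha\beta)=i(p'-p)\bar\alpha\beta$. The difference $p'-p$ takes the two values $(n-1)Bd$ and $nBd$. It jumps only inside layers where $\bar\alpha\beta=0$, and we obtain $\varkappa$ by smoothing it there.

By \eqref{Gamma}, $\Gamma^{11}=(c(x_2),0)$ with $c=p\cos^2\Theta-p'\sin^2\Theta$. Both $p$ and $p'$ are bounded below by a positive constant. So $c$ vanishes for the choice $\Theta=\arctan\sqrt{p/p'}$, which takes values in a compact subset of $(0,\pi/2)$. Modify this function in layers of width $r$ around $\frac d2\Z$, so that it becomes smooth and takes the required constant values. Then $\int_0^d|c|=O(r)$.

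Away from the layers, $\partial c/\partial\Theta=-(p+p')\sin2\Theta$ is negative and bounded away from zero. Adding to $\Theta$ a suitable $O(r)$ multiple of a fixed non-negative bump therefore makes $\int_0^dc=0$. Then $b=-\int_0^{x_2}c$ is periodic, $\Gamma^{11}=\nabla^\perp b$, and $b=O(r)$.
\end{proof}

\section{Exactly flat Chern bands}\label{sec:flat}

A \emph{Bloch mode} with quasi-momentum $k\in\R^2$ is a non-zero solution of \eqref{maxwell} which is multiplied by $e^{ik\cdot\lambda}$ under translation by $\lambda\in\Lambda$.

\begin{theorem}\label{thm:flat}
Let $\Lambda$ be any lattice, and let $B$ be as in \eqref{landau}. Suppose that a crystal periodically realizes $\cH_B-(2N+1)B$ at frequency $\omega$. Then:
\begin{enumerate}
\item For every $k$, the Bloch modes of frequency $\omega$ span a one-dimensional space. They form a line bundle over $\R^2/\Lambda^*$ with Chern number $\pm1$.
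\item $\omega$ is an eigenvalue of $\cM$ of infinite multiplicity, and is an isolated point of $\operatorname{spec}\cM$.
\end{enumerate}
Such a crystal exists for every $N\ge0$ and every $\omega>0$. For every $\delta>0$ and every sufficiently large $\omega$, there is one with $N=\lfloor\omega^2/2B\rfloor$ and
\[
\hat\xi=0,\qquad \sup|\hat\epsilon-I|\le\delta,\qquad \sup|\hat\mu-I|\le\delta .
\]
\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{thm:universal} with $V=-(2N+1)B$, and from Theorem \ref{thm:weak} with $v=-B$.

By Proposition \ref{prop:dictionary}, the Bloch modes of frequency $\omega$ are the multiples of the field $\psi_k$ determined by
\[
(E_3,H_3)=u_{N,\kappa}\,(\bar\alpha,\bar\beta),\qquad \kappa_j=k\cdot\bv_j .
\]
The field $\psi_k$ is smooth in $k$ and obeys \eqref{clutch}. This proves part 1. The same proposition identifies the $L^2$ eigenspace with the $N$-th Landau level, which is infinite-dimensional.

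It remains to show that $\omega$ is isolated. Suppose that there are Bloch modes $\psi^{(n)}$ with frequencies $\omega_n\ne\omega$, where $\omega_n\to\omega$. We may assume that their quasi-momenta $k_n$ converge to some $k$. Normalize them in $L^2(\Omega)$ with weight $\hR$. By elliptic estimates for $\cL_{\omega_n}$, a subsequence converges to a normalized Bloch mode $\psi$ at $(k,\omega)$.

Modes with the same quasi-momentum and different frequencies are orthogonal, so $\psi^{(n)}\perp\psi_{k_n}$. In the limit $\psi\perp\psi_k$, which contradicts part 1.

Hence there are no Bloch modes at frequencies $\omega'\neq\omega$ close to $\omega$. For each $k$, the operator $\cL_{\omega'}$ on $k$-pseudo-periodic functions is Fredholm of index zero, and therefore invertible. By compactness of the Brillouin torus the inverses are uniformly bounded. So $\cL_{\omega'}:H^1\to H^{-1}$ is invertible, and $\omega'\notin\operatorname{spec}\cM$ by Lemma \ref{lem:reduce}.
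\end{proof}

For $N=0$, the eigenspace consists of the square integrable fields with
\[
(E_3,H_3)=f(x_1+ix_2)\,e^{-Bx_2^2/2}\,(\bar\alpha,\bar\beta),\qquad f\text{ entire}.
\]
Thus the holomorphic structure of the lowest Landau level is reproduced as well. Both signs of the Chern number occur, since the time-reversed medium $(\overline{\hat\epsilon},\overline{\hat\mu},-\overline{\hat\xi})$ has the conjugate bundle.

\section{Edge states}\label{sec:edge}

Fix an integer $\nu\ge1$. Let $w\in C^\infty(\R)$ be non-decreasing, equal to $0$ near $-\infty$ and to $2\nu B$ near $+\infty$. For a unit vector $\bn$, consider the medium $\hR_v$ of Theorem \ref{thm:weak} with $v(x)=w(\bn\cdot x)$.

\begin{theorem}\label{thm:edge}
Let $\delta>0$. For all sufficiently large $\omega$ and \emph{every} unit vector $\bn$, the magneto-optic medium $\hR_v$ is within $\delta$ of vacuum and has the following properties.
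\begin{enumerate}
\item On the two sides of a strip around the line $\bn\cdot x=0$, it coincides with two $\Lambda$-periodic crystals which do not depend on $\bn$. The frequency $\omega$ lies in a spectral gap of both.
\item The polynomially bounded solutions of \eqref{maxwell} form a space of dimension exactly $\nu$. They are bounded, and decay like a Gaussian away from the line.
\item Every non-zero such solution carries a strictly positive flux of energy along the edge, in the direction $J\bn$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $C^2$ norm of $v$ is bounded independently of $\bn$, so $\omega_0$ can be chosen uniformly. We also require $N\geq\nu$. By part 2 of Theorem \ref{thm:weak}, the two crystals are $\hR_0$ and $\hR_{2\nu B}$. They realize $\cH_B-2NB$ and $\cH_B-2(N-\nu)B$, which are invertible. Part 1 follows from Proposition \ref{prop:dictionary}.

The medium has in general no translation symmetry, but $\cH$ does. Write $x=-sJ\bn+t\bn$; the coordinates $(s,t)$ are positively oriented. After a change of gauge,
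\[
\cH=(-i\partial_s+Bt)^2-\partial_t^2+w(t)-2NB .
\]
The Fourier transform in $s$ gives the operators $h(k)=-\partial_t^2+(k+Bt)^2+w(t)-2NB$. They have simple eigenvalues $\lambda_j(k)$, $j\ge0$, with real normalized eigenfunctions $\phi_{j,k}$ of Gaussian decay. Differentiate in $k$, before and after the shift $t\mapsto t-k/B$. This gives
\begin{equation}\label{FH}
\lambda_j'(k)=2\int(k+Bt)\,\phi_{j,k}^2\,dt=-\frac1B\int w'\,\phi_{j,k}^2\,dt<0 .
\end{equation}
As $k$ increases over $\R$, the eigenvalue $\lambda_j$ decreases from $(2j+1-2N+2\nu)B$ to $(2j+1-2N)B$. It vanishes exactly when $N-\nu\le j\le N-1$, and then at a single point $k_j$. These points are distinct, because the eigenvalues are simple. We obtain $\nu$ independent solutions
\[
u_j=e^{ik_js}\phi_{j,k_j}(t).
\]

We claim that every polynomially bounded solution $u$ is a combination of these. Let $\mathcal S_0$ be the space of Schwartz functions whose Fourier transform in $s$ has compact support in $k$. It is dense in the Schwartz space. Suppose that $f\in\mathcal S_0$ is orthogonal to all the $u_j$. Then $\ip{\phi_{j,k},\hat f(k)}$ vanishes at $k_j$, where $\lambda_j$ has a simple zero. So $h(k)^{-1}\hat f(k)$ extends smoothly in $k$, with values in the Schwartz functions of $t$. Hence $f=\cH g$ with $g\in\mathcal S_0$, and $\ip{u,f}=0$. It follows that $u$ agrees with a combination of the $u_j$ on $\mathcal S_0$, and by density as a distribution. Part 2 now follows from Proposition \ref{prop:dictionary}.

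Let $u=\sum c_ju_j$. Since $\dv\bj(u)=0$, the flux of $\bj(u)$ through a line $s=\text{const}$ does not depend on $s$. Averaging over $s$ removes the cross terms. By \eqref{FH}, the flux in the direction of increasing $s$ is $\frac12\sum|c_j|^2\lambda_j'(k_j)$. The term $\nabla^\perp(m|u|^2)$ in Theorem \ref{thm:weak} has zero flux through the line. So the energy flux in the direction $J\bn$ is
\[
\frac1{4\omega}\sum_j|c_j|^2\,|\lambda_j'(k_j)|>0. \qedhere
\]
\end{proof}

Theorem \ref{thm:weak} applies equally to curved or disordered walls. The problem at frequency $\omega$ is then exactly that of an electron in the uniform field $B$ and the corresponding potential $v$.

\section{Flat bands for a single polarization}\label{sec:scalar}

We return to the TE operator $\cL^A=-\nabla\cdot A\nabla$ of \cite{LWZ}, with $A$ Hermitian and uniformly positive. If $A$ is smooth and periodic, there is no flat band \cite{Mo1,BS}. If $A$ is real, unique continuation holds in the plane even for bounded measurable coefficients \cite{Al}. Both conclusions fail for gyrotropic H\"older media.

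\begin{theorem}\label{thm:scalar}
There is a Hermitian, uniformly positive $A\in C^{1/6}(\R^2)$, periodic with respect to the equilateral triangular lattice $\Lambda_h$, such that $\cL^A$ has a compactly supported eigenfunction with positive eigenvalue. Moreover $A(-x)=\overline{A(x)}$ and $A(O^*x)=O^*A(x)O$, where $O$ is the rotation by $120^\circ$.
\end{theorem}

\begin{proof}
We first solve $\cL^Au=u$, with $u$ supported in a disk and $A=I$ outside it. Use the coordinates $(\theta,t)$, where $t=\log|x|$, and express $A$ in the polar frame. The equation becomes $-\dv(A\nabla u)=qu$ with $q=e^{2t}$, the derivatives now being taken in $(\theta,t)$.

We construct $u$ and a vector field $Y$ with $\dv Y=-qu$. Write $g=\nabla u$. Wherever $\ip{g,Y}$ is real and positive, the matrix
\begin{equation}\label{Aformula}
A=\frac{YY^*}{\ip{g,Y}}+I-\frac{gg^*}{|g|^2}
\end{equation}
is Hermitian and positive, and $Ag=Y$. It is homogeneous of degree zero in $(g,Y)$, and equals $I$ when $Y=g$.

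\smallskip
\emph{Step 1: modes.} A \emph{mode} is a triple $(l,f,Q)$, with $l\in\Z\setminus\{0\}$ and real functions $f(t)$, $Q(t)$. It defines
\[
u=fe^{il\theta},\qquad Y=(iP,Q)e^{il\theta},\qquad P=(Q'+qf)/l,
\]
and then $\dv Y=-qu$. For a sum of two modes, $\ip{g,Y}$ is real provided that
\begin{equation}\label{compat}
l_1f_1P_2+f_1'Q_2=l_2f_2P_1+f_2'Q_1 .
\end{equation}
We say that a mode has \emph{parameters} $(a,z)$ if $f>0$, $f'=-|l|af$ and $Q=-|l|zf$. Take $l_1=k$ and $l_2=-m$, with $k,m>0$. For modes with parameters $(a_1,z_1)$ and $(a_2,z_2)$, condition \eqref{compat} reads
\begin{equation}\label{Delta}
a_1-a_2=\Xi\equiv\frac{z_1'/k-z_2'/m+q/m^2-q/k^2}{z_1+z_2}.
\end{equation}

\smallskip
\emph{Step 2: exchange of two modes.} Let $n$ be large, and put
\[
k=3n^2,\qquad m=3(n+1)^2,\qquad \eps=n^{-1/3}.
\]
We pass from a single mode with $l=k$ to a single mode with $l=-m$, within $0\le t\le1$. In this step, $O(c)$ denotes a function whose derivatives of order $r$ are bounded by $C_rck^r$. Choose
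\[
z_1=1+\eps\cos kt,\qquad z_2=1+\eps\sin kt,\qquad a_1=1+\Xi/2,\qquad a_2=1-\Xi/2 .
\]
Then \eqref{Delta} holds and $\Xi=O(\eps)$. Expanding in $\eps$, we find that the mean of $\Xi$ over a period $2\pi/k$ is $\frac14\eps^2(1+o(1))$. Also $m-k=o(k\eps^2)$. Since
\[
\big(\log(f_2/f_1)\big)'=k-m+\tfrac12(k+m)\Xi ,
\]
the ratio $f_2/f_1$ grows at the mean rate $\frac14k\eps^2(1+o(1))$. Thus the mode of higher frequency decays more slowly. The ratio passes from $\eps^2$ to $\eps^{-2}$ in a time comparable to $(k\eps^2)^{-1}\log n$.

The vectors $(i,-1)$ and $(-i,-1)$ are orthogonal in $\C^2$. So for the sum of the two modes, $|g|$ is comparable to $kf_1+mf_2$ for all $\theta$. Moreover $Y-g=O(\eps)(kf_1+mf_2)$.

We next switch on the second mode, while $f_2/f_1$ is comparable to $\eps^2$. Replace it by a general mode $(-m,\tilde f,-my)$, and put $Z=y+z_1\tilde f$. Then \eqref{compat} becomes
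\begin{equation}\label{Z}
Z'+ma_1Z=\zeta\tilde f,\qquad \zeta=(1+m/k)z_1'+q\,(1/m-m/k^2).
\end{equation}
The original mode gives the solution $\tilde f=f_2$, $Z=(z_1+z_2)f_2$. Work on an interval of length $1/k$ on which $|\sin kt|\geq\frac12$, so that $|\zeta|\ge\eps k/2$. Let $\chi=O(1)$ rise from $0$ to $1$ inside this interval. Then
\[
Z=\chi\,(z_1+z_2)f_2,\qquad \tilde f=\Big(\chi+\frac{(z_1+z_2)\chi'}{\zeta}\Big)f_2
\]
solves \eqref{Z}, and interpolates between zero and the original mode. Here $\tilde f$ and $y$ are $O(\eps^{-1})f_2=O(\eps)f_1$. So $|g|$ is comparable to $kf_1$, and $Y-g=O(\eps)kf_1$.

When $f_2/f_1$ has become comparable to $\eps^{-2}$, we switch off the first mode in the same way. The roles of the modes are exchanged, and we use an interval on which $|\cos kt|\ge\frac12$.

Throughout the exchange, \eqref{Aformula} defines a smooth matrix with $A-I=O(\eps)$.

\smallskip
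\emph{Step 3: iteration.} Condition \eqref{compat} is empty for a single mode. So on an interval of length $1/k$ we can interpolate its parameters to those needed for the next exchange, keeping $A-I=O(\eps)$. For a mode with negative $l$ we use the complex conjugate of Step 2.

Perform the exchanges for $n=n_0,n_0+1,\dots$, starting at $t=0$. Their lengths are comparable to $n^{-4/3}\log n$, so for large $n_0$ they accumulate at some $t_*<1$. During the $n$-th exchange the amplitude decreases by a factor at most $\exp(-n^{2/3})$. Hence $u$, $\nabla u$ and $Y$ tend to zero as $t\to t_*$. Setting $u=0$ and $A=I$ for $t\ge t_*$ gives a weak solution.

On the $n$-th annulus, $|A-I|\le Ck^{-1/6}$ and $|\nabla A|\le Ck^{5/6}$, and the width of the annulus is at least $1/k$. Therefore $A\in C^{1/6}$.

\smallskip
\emph{Step 4: the center.} Let $k=3n_0^2$. Near the origin take $A=cI$ and $u=J_k(|x|/\sqrt c)\,e^{ik\theta}$, with $J_k$ the Bessel function. Choose $c$ so small that the first maximum of the radial factor lies in $|x|<\frac12$. At a point $t_1<0$ just beyond that maximum, this mode has $f>0$ and $X\equiv fQ<0$. Multiply the solution of Step 3 by a small positive constant, so that $X(t_1)<X(0)$.

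For a single mode, $\ip{g,Y}=X'+qf^2$. This is positive at $t_1$ and at $0$. Since $X(t_1)<X(0)$, we can interpolate $f>0$ and $X$ smoothly over $[t_1,0]$ so that it stays positive. Define $A$ there by \eqref{Aformula}, and patch it with $cI$ near $t_1$ by a partition of unity. Both matrices are positive and map $g$ to $Y$, so their convex combinations do too.

\smallskip
\emph{Step 5: symmetries.} Call the resulting matrix $A_0$. All the frequencies $l$ are multiples of three, so $A_0(O^*x)=O^*A_0(x)O$. Let $\pm x_0+\Lambda_h$ be the two sublattices of the honeycomb. Each is invariant under $O$. For small $r>0$ and $\lambda\in\Lambda_h$, put
\[
A(x)=A_0\Big(\frac{x-x_0-\lambda}{r}\Big)\ \text{ near }x_0+\lambda,\qquad
A(x)=\overline{A_0\Big(\frac{-x-x_0-\lambda}{r}\Big)}\ \text{ near }-x_0-\lambda,
\]
and $A=I$ elsewhere. Then $A$ has the stated symmetries, and $u((x-x_0)/r)$ is a compactly supported eigenfunction with eigenvalue $r^{-2}$.
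\end{proof}

The lattice translates of this eigenfunction give a Bloch mode for every quasi-momentum, and hence a flat band. The bundle of these modes is topologically trivial, unlike those of Theorem \ref{thm:flat}.

\end{document}
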